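\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title[Tight contact structures on long Dehn fillings]{On the existence of tight contact structures on long Dehn fillings of two cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two existence theorems. (1) If a hyperbolic $3$-manifold has two linked cusps, then, once finitely many slopes are excluded on each cusp, all of its Dehn fillings carry a positive or a negative tight contact structure. (2) Large surgeries of opposite signs on a hyperbolic link with two rationally essential components, in a manifold with $b_1=1$, carry a universally tight one.
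\end{abstract}

\maketitle

This article concerns the existence of tight contact structures on closed hyperbolic $3$-manifolds. Unless a sign is specified, a contact structure may be positive or negative. Let $X$ be a compact oriented $3$-manifold with hyperbolic interior, bounded by two tori $T_1$ and $T_2$. We say that its cusps are {\it linked} if both maps $H_1(T_j;\Q)\to H_1(X;\Q)$ are injective. We obtain the following results:

\begin{thm}\label{main}
If the cusps of $X$ are linked, there is a finite set $E_j$ of slopes on each $T_j$ such that the filling $X(\mu_1,\mu_2)$ carries a tight contact structure whenever $\mu_1\notin E_1$ and $\mu_2\notin E_2$.
\end{thm}

\begin{thm}\label{ut}
Let $L$ be a hyperbolic two-component link in a closed oriented $3$-manifold with $b_1=1$, and assume that both components have infinite order in homology. There exists $R$ such that every rational surgery on $L$ with coefficients $r_1>R$ and $r_2<-R$ carries a universally tight contact structure.
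\end{thm}

\begin{cor}
Consider a hyperbolic two-component link with nonzero linking number in a rational homology sphere. Apart from finitely many slopes on each component, all surgeries on it carry a tight contact structure.
\end{cor}

V.\ Colin, E.\ Giroux and K.\ Honda \cite{CGH1,CGH2} showed that a closed atoroidal manifold has finitely many tight contact structures. Whether this number can be zero for a hyperbolic manifold is the main question left open by their coarse classification. It is infinite for irreducible toroidal manifolds \cite{Co,HKM2}. Among Seifert manifolds, those without a positive tight structure are the $(2n-1)$-surgeries on the torus knots $T_{2,2n+1}$ \cite{EH,LS}.

The earlier work closest to ours is of two kinds. First, taut foliations yield tight structures of both signs \cite{ET,Bo,KR}. They exist on fillings near the longitude of a knot in $S^3$, by T.\ Li and R.\ Roberts \cite{LR}, and near the boundary slopes of a fiber of positive genus, by T.\ Kalelkar and Roberts \cite{KaR}. T.\ Massoni and J.\ Zung \cite{MZ} have described the set of slopes realized by foliations transverse to a given flow. Second, open books and contact invariants give tight structures on many fillings of one cusp: see Colin and Honda \cite{CH2} for fibered manifolds, and Z.\ Li, S.\ Wan and H.\ Zhou \cite{LWZ} for negative surgeries on all knots in $S^3$.

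Theorem~\ref{main} requires no fibration and covers all long slopes. Foliations alone cannot prove it, since infinitely many of the fillings may be L-spaces \cite{OS}. Hyperbolicity cannot be weakened to irreducibility. Indeed, let $P$ be the Poincar\'e sphere, and let $X$ be the exterior of two parallel, linked copies of a knot with irreducible exterior in $P\#(-P)$. Twisting along the annulus between the copies gives arbitrarily long fillings equal to $P\#(-P)$, which has no tight structure \cite{EH}.

We do not solve the general existence problem. Our method does not let us prescribe the sign of the contact structure, and it does not cover unlinked cusps or more than two cusps.

\section{Contact geometry near a torus}

\subsection{Slopes and layers}

Let $T$ be a boundary torus of an oriented $3$-manifold. Identify the circle of real slopes on $T$ with $\R/\pi\Z$, in such a way that slopes increase as one moves outward in a positive contact structure. We freely lift slopes to $\R$. Two rational slopes are {\it neighbors} if they intersect once. Convex tori will always have two dividing curves.

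A {\it layer from $\alpha$ to $\beta$} is a stack of basic slices along which the lifted slope goes from $\alpha$ to $\beta$. We use the classification of tight structures on $T\times[0,1]$ \cite{Gi,Ho}. In particular, a layer contains convex tori of all intermediate rational slopes, and a layer with $\beta-\alpha>2\pi$ is overtwisted or contains Giroux torsion.

\subsection{Gluing maps}

For a balanced sutured manifold $(M,\Gamma)$, set $V(M,\Gamma)=SFH(-M,-\Gamma)$, with coefficients in $\Z/2$. A positive contact structure $\xi$ with convex boundary and dividing set $\Gamma$ has a class $c(\xi)\in V(M,\Gamma)$ \cite{HKM3}. Reversing the orientation of $M$, while keeping the regions $R_\pm$, replaces $V$ by its dual. So a negative contact structure has a class in $V(M,\Gamma)^*$. We need the following facts.

\begin{enumerate}
\item[(F1)] Attaching a contact manifold along $\bdry M$ induces a linear {\it gluing map}. These maps respect composition and contact classes. If a boundary component is filled in, the target acquires a factor $(\Z/2)^2$, and the contact class is tensored with a nonzero vector \cite{HKM4}. By the composition law, the map vanishes if the attached piece contains a submanifold with zero contact class. This applies if the piece is overtwisted or has Giroux torsion \cite{GHV}.

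\item[(F2)] A gluing map is a composition of contact handle maps. For handles of index $0$ and $1$, the map is the identity on the generators of a Heegaard diagram. A $2$-handle adds a band to the diagram, with one new $\alpha$-curve and one new $\beta$-curve which cross at one point $q$ of the band, and the map is $\mathbf{x}\mapsto\mathbf{x}\times q$ \cite{JZ}.

\item[(F3)] The adjoint of the gluing map of a negative structure on $T\times[0,1]$ is the gluing map of the positive structure obtained by reflecting $[0,1]$. This is the duality theorem of \cite{JZ} for a product cobordism.

\item[(F4)] A taut balanced sutured manifold can be reduced to a product by decompositions along surfaces with no closed components, all of whose boundary curves cross the sutures \cite{Ga,Ju1}. Each such decomposition is inverted by a convex gluing with boundary-parallel dividing set \cite{HKM1}, and the associated gluing map is injective \cite{HKM3,HKM4}.
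\end{enumerate}

\subsection{Stabilization}\label{stab}

Let $T$ be a torus in $\bdry M$, and fix sutures on the rest of $\bdry M$. Write $V_\gamma$ for the group with two sutures of slope $\gamma$ on $T$. Let $\mu$ be a rational slope and let $s_k=s_0+k\mu$, $k\in\Z$, be its neighbors. They increase from $\mu-\pi$ to $\mu$. Put $V_k=V_{s_k}$.

The two basic slices from $s_k$ to $s_{k+1}$ give commuting maps $u,v:V_k\to V_{k+1}$. They fit into Honda's exact bypass triangles (see \cite{EVZ}):
$$V_k\xrightarrow{u}V_{k+1}\xrightarrow{p}V_\mu\xrightarrow{i}V_k,\qquad
V_k\xrightarrow{v}V_{k+1}\xrightarrow{p'}V_\mu\xrightarrow{i'}V_k .$$
All the arrows are gluing maps of basic slices. Two consecutive slices in a triangle have an overtwisted union. If the sign of one is changed, the union becomes a basic slice. Hence
$$pv=p,\qquad vi=i,\qquad p'u=p',\qquad ui'=i'.$$
We say that $x\in V_k$ is {\it $\mu$-torsion} if $(uv)^ax=0$ for some $a$.

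\begin{lemma}\label{divisible}
If $x\in V_k$ is $\mu$-torsion, then $x\in u^N(V_{k-N})+v^N(V_{k-N})$ for every $N$. Thus $x$ is a sum of images of gluing maps of layers which start arbitrarily close to $\mu-\pi$.
\end{lemma}

\begin{proof}
Assume first that $v^ax=0$. Then $px=pv^ax=0$, so $x=uy$. As $uv^ay=0$, there is a $z$ with $v^ay=iz=v^aiz$. The element $y-iz$ is killed by $v^a$, and $u$ sends it to $x$. By induction, $x$ is the image under $u^N$ of an element killed by $v^a$. The same holds with $u$ and $v$ exchanged.

In general, $u^ax$ is killed by $v^a$, so $u^ax=u^ax'$ with $v^ax'=0$. Apply the first case to $x'$ and to $x-x'$.
\end{proof}

The next lemma is the finiteness of the tension of K.\ Baker and S.\ Onaran \cite{BO}.

\begin{lemma}\label{torsion}
Suppose that $\bdry M$ consists of tori $T_j$, and that $\xi$ is a positive contact structure whose dividing slope on $T_j$ is a neighbor of $\mu_j$. If the filling of $M$ along the $\mu_j$ has no positive tight structure, then $\prod_j(u_jv_j)^ac(\xi)=0$ for some $a$.
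\end{lemma}

\begin{proof}
Extend $\xi$ by standard neighborhoods of Legendrian cores. The result is overtwisted, and the link of cores is smoothly isotopic to a Legendrian link which misses an overtwisted disk. The two links have a common stabilization \cite{FT,DG}. Its exterior is overtwisted, and is obtained from $\xi$ by attaching the slices which define the $u_j$ and $v_j$.
\end{proof}

Both lemmas have mirror versions for negative structures, in which slopes decrease outward.

\section{Comparing the two orientations}

We now describe our main algebraic tool, Proposition~\ref{dichotomy}. It was suggested by the immersed curves of \cite{HRW}, which the proof does not use.

\subsection{Dual pairs}

A {\it dual pair} on a sutured manifold consists of a positive structure $\xi^+$ and a negative structure $\xi^-$ with $\langle c(\xi^-),c(\xi^+)\rangle=1$.

\begin{lemma}\label{pair}
Let $(M,\Gamma)\rightsquigarrow(M',\Gamma')$ be a decomposition along a surface $F$ as in (F4). The convex gluings turn a dual pair on $M'$ into a dual pair on $M$. In particular, every taut balanced sutured manifold has a dual pair.
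\end{lemma}

\begin{proof}
Let $\Phi^+$ and $\Phi^-$ be the positive and negative gluing maps. It suffices to show that $(\Phi^-)^*\Phi^+c(\xi)=c(\xi)$ for every positive structure $\xi$ on $M'$.

Consider a positive and a negative contact handle with disjoint attaching regions. The map of the first commutes with the adjoint of the map of the second. To see this, apply (F2) in a diagram which contains both handles. The first map is the identity or adds a point $q$ to each generator. The adjoint of the second is the identity, or else deletes a point $q'$ from the generators containing it and kills the others.

Let $F_\pm\subset\bdry M'$ be the two copies of $F$, and let $W'\subset M'$ be a thin invariant collar of a neighborhood of $F_+\cup F_-$. Let $W$ be the result of gluing $W'$ along $F_\pm$. Both $W'$ and $W$ are product sutured manifolds, so their groups have rank one. By (F4), $(\Phi^-)^*\Phi^+$ is the identity of $V(W')$.

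Now $(M',\xi)$ is obtained from $W'$ by attaching positive handles of index at most $2$ away from $F_\pm$, whereas the handles defining $\Phi^\pm$ are attached near $F_\pm$. If $H$ denotes the composition of the former handle maps, then
$$(\Phi^-)^*\Phi^+c(\xi)=(\Phi^-)^*\Phi^+H(1)=H(\Phi^-)^*\Phi^+(1)=H(1)=c(\xi).$$
The last assertion follows by induction, starting from a product.
\end{proof}

\subsection{Closing up along a surface}\label{closing}

Let $K$ be bounded by tori $T_j$. Let $S\subset K$ be an oriented surface without closed components, which meets each $T_j$ in a nonempty coherent family of curves of slope $\lambda_j$. Assume that the sutured manifold $N$ obtained by cutting along $S$ is taut. We recall how a positive structure $\xi_N$ on $N$ is closed up \cite{CH1,CGHH}; compare \cite{LWZ}.

Choose a form for $\xi_N$ which is of type $dt+\beta$, with $\beta$ a Liouville form, near $R_\pm$ and near the sutures. Join $R_+$ to $R_-$ by a long product $S\times[0,C]$ with a form $dt+\beta_t$, where $\beta_t$ is a slow affine interpolation. One can arrange that $T_j$ has a linear characteristic foliation, of slope slightly larger than $\lambda_j$. Then add collars with forms $h(\rho)\,dt+\rho\,dy$, where $y$ is a coordinate on $\bdry S$, in which the slope increases toward $\lambda_j+\pi$. Stop at rational slopes $\gamma_j\in(\lambda_j,\lambda_j+\pi)$, make the boundary convex, and call the result $\xi_\gamma$.

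The Reeb field is transverse to $S$ throughout. Hence $S$ becomes convex with boundary-parallel dividing set, and cutting along it gives back $\xi_N$. So $\xi_\gamma$ is the convex gluing of (F4). Increasing $\gamma_j$ amounts to attaching a universally tight layer. In the mirror construction, the slopes decrease from $\lambda_j+\pi$.

Put $\|S\|=-\chi(S)$ and $n(\gamma)=\sum_j|\gamma_j\cdot\bdry S|$. Evaluating relative Euler classes on $S$ defines a grading $e$ on $V_\gamma$. A gluing map shifts it by the Euler class of the attached piece. For a basic slice between primitive vectors $a$ and $b$, the shift is $\pm(b-a)\cdot\bdry S$ \cite{Ho}. We have
\begin{equation}\label{extreme}
e(\xi_\gamma)=-\|S\|-n(\gamma).
\end{equation}
If no $\gamma_j$ equals $\lambda_j$, the adjunction inequality \cite{Ju2} states that
\begin{equation}\label{adj}
|e(x)|\le\|S\|+n(\gamma)\quad\text{for every homogeneous } x\neq0 \text{ in } V_\gamma .
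\end{equation}

\subsection{The dichotomy}

Assume now that $\bdry K$ is one torus and $\|S\|\ge0$. Close up a dual pair on $N$, and let $c^\pm_\gamma$, $\gamma\in(\lambda,\lambda+\pi)$, be the resulting classes. By Lemma~\ref{pair}, $\langle c^-_\gamma,c^+_\gamma\rangle=1$. We say that $c^+$ (resp.\ $c^-$) is $\mu$-torsion if $c^+_\gamma$ (resp.\ $c^-_\gamma$) is so for some neighbor $\gamma<\mu$ (resp.\ $\gamma>\mu$) of $\mu$.

\begin{prop}\label{dichotomy}
Let $\lambda<\kappa\le\mu<\lambda+\pi$. If $c^+$ is $\kappa$-torsion and $c^-$ is $\mu$-torsion, then $\kappa=\mu$ and $|\mu\cdot\bdry S|\le\|S\|$.
\end{prop}

\begin{proof}
By Lemma~\ref{divisible} and (F3), the functional $c^-_\mu$ is a sum of functionals which factor through positive layers from $\mu$ to slopes arbitrarily close to $\mu+\pi$. By (F1), a layer of length more than $2\pi$ induces the zero map. Therefore:

\s\n
$(*)$ {\it $c^+_\mu$ is not a sum of images of layers which start below $\mu-\pi$.}

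\s\n
If $\kappa<\mu$, this contradicts Lemma~\ref{divisible}. So $\kappa=\mu$.

Let $\ell$ be the intersection number with $\bdry S$, with the sign which makes it positive on $(\lambda,\lambda+\pi)$. Suppose that $D=\ell(\mu)>\|S\|$. Let $x=c^+_{s_0}$ be $\mu$-torsion. We may assume that $u$ lowers $e$ by $D$ and that $v$ raises it by $D$. Write $x=u^Ny+v^Ny'$, with $N$ large and $y,y'$ homogeneous, and put $n=n(s_{-N})=ND-\ell(s_0)$. By \eqref{extreme},
$$e(y')=-\|S\|-n-2\ell(s_0),\qquad e(vy)=n+D-\|S\|>\|S\|+(n-D).$$
Hence $y'=0$ and $vy=0$ by \eqref{adj}. Thus $vx=0$, and $x=i'z$ with $z$ homogeneous.

The maps $i,i':V_\mu\to V_k$ shift $e$ by $\pm(\ell(s_k)+D)$. The relations $vi=i$ and $ui'=i'$ show that the sign is $+$ for $i$ and $-$ for $i'$. So $e(z)=D-\|S\|$, and $iz\in V_0$ has degree $2D-\|S\|+\ell(s_0)$. It vanishes by \eqref{adj}, and therefore $z=pw$ with $w\in V_1$. Now $x=i'pw$ comes from a layer which starts at $s_1-\pi<\mu-\pi$, contrary to $(*)$.
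\end{proof}

\section{Fillings near the boundary slopes of a surface}

In this section $X$ has linked cusps and $b_1(X)=2$. The boundary maps $\bdry_j:H_2(X,\bdry X;\R)\to H_1(T_j;\R)$ are then isomorphisms. Let $Z$ be the set of pairs of slopes $([\bdry_1h],[\bdry_2h])$, $h\neq0$. Since $\bdry_1h\cdot\bdry_1h'+\bdry_2h\cdot\bdry_2h'=0$, it is the graph of an orientation-reversing projective map defined over $\Q$.

All fillings considered will be long, hence hyperbolic \cite{Th2}. If $\mu\in Z$, then $b_1(X(\mu))>0$, and $X(\mu)$ has universally tight structures by \cite{Ga,ET}. We call $\mu$ {\it bad} if $X(\mu)$ has no tight structure of either sign.

Fix a rational point $\sigma=(\sigma_1,\sigma_2)\in Z$. We study the four quadrants at $\sigma$.

\subsection{Helicoids}\label{helicoid}

Let $f$ be a primitive class with boundary slopes $\sigma$, and $F$ a norm-minimizing surface for $f$ with coherent boundary. Each component of $F$ represents a positive multiple of $f$, so $F$ is connected. By hyperbolicity, $\chi(F)<0$.

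On either side of $f$ there is an integral class $g$ such that the Thurston norm is linear on the cone spanned by $f$ and $g$. Represent $g$ by a norm-minimizing surface $G$ with coherent boundary, in minimal position with $F$. For positive integers $a,b$, let $S$ be the oriented sum of $a$ copies of $F$ and $b$ copies of $G$, with null-homologous components discarded. It is norm-minimizing \cite{Th1}, and all its components have boundary.

The class $g|_F\in H^1(F)$ is positive on the components of $\bdry F$ in one torus, and negative on those in the other. It is therefore dual to a family of arcs from $T_1$ to $T_2$, together with closed curves. The closed curves can be band-summed into the arcs one at a time, because a complementary region which meets some arc meets arcs of both coorientations. So $g|_F$ is represented by a map $\phi:F\to\R/\Z$ which vanishes outside disjoint strips running from $T_1$ to $T_2$, and in each strip is a monotone function of the transverse coordinate.

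Near $F$, the surface $S$ is a level set of the sum of the normal coordinate and a map representing $g|_F$. Replacing that map by $\phi$ only costs a bounded amount of height. Hence there is an embedded {\it block} $F\times[0,t]\subset X$, with $t\in\Z$ and $t=a/b+O(1)$, in which
$$S=\{\,z+\phi\in\tfrac1b\Z\,\}.$$
Here $z$ is the coordinate on $[0,t]$. At an integer height, $F\times\{z\}$ is the union of a subsurface of $S$ and of product disks, running from $T_1$ to $T_2$, for the complement of $S$.

\subsection{Slopes on the same side}

\begin{prop}\label{same}
There is no sequence of bad pairs $\mu^n\to\sigma$ with $\mu^n_1>\sigma_1$ and $\mu^n_2>\sigma_2$. The same holds with both inequalities reversed.
\end{prop}

\begin{proof}
The second statement follows from the first by reversing the orientation. If the first fails, there are bad pairs $\kappa,\mu$ very close to $\sigma$ with $\sigma_j<\kappa_j<\mu_j$. Choose $S$ as above with boundary slope $\mu_2$ on $T_2$. Its slope $\lambda$ on $T_1$ is slightly less than $\sigma_1$. Let $K$ be the filling of $T_2$ along $\mu_2$, and $\hat S\subset K$ the capped surface. Let $N$ and $\hat N$ be the complements of $S$ and $\hat S$.

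\s\n
{\it Step 1: contact structures on $K$ and on $X$.} Each suture of $N$ in $T_2$ is joined to $T_1$ by a product disk in the block, and this disk cancels the capping $2$-handle. So $\hat N$ is obtained from $N$ by product decompositions and is taut. Moreover, the core of the filling meets $\hat N$ in vertical arcs lying in a collar of the sutures.

Close up a dual pair on $\hat N$ to obtain classes $c^\pm$ for $K$. For the positive structure, take the Liouville forms equal to $r^2d\theta$ near the vertical arcs and near the core in $\hat S\times[0,C]$. The core is then a Reeb orbit, with local model $dt+\rho\,d\theta$, $\rho=r^2$.

Blow up this orbit and extend the model to $\rho\ge-\varepsilon$. This produces on $X$ the closing up along $S$ of a structure on $N$, which is that of $\hat N$ with contact $1$-handles attached. It has nonzero class by (F2) and (F4). We thus get tight structures $\xi_\gamma$ on $X$, for $\gamma_1\in(\lambda,\lambda+\pi)$ and for $\gamma_2$ close to $\mu_2$ {\it on either side}. When $\gamma_2<\mu_2$, the structure $\xi_\gamma$ is a restriction of our positive structure on $K$.

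\s\n
{\it Step 2: Euler classes.} The $\xi_\gamma$ differ by universally tight layers. Their relative Euler classes are therefore of the form
$$h\mapsto-E(h)-\ell_1(h)-\ell_2(h),$$
where $E$ is a linear form independent of $\gamma$, and $\ell_j(h)$ is the signed intersection number of $\gamma_j$ and $\bdry_jh$. Take $\gamma_2>\mu_2$. Both $\ell_j$ are then positive near $[S]$, and $E([S])=\|S\|$ by \eqref{extreme}. The Bennequin inequality gives $E(h)\le\|h\|$ for $h$ near $[S]$. As the norm is linear on the cone spanned by $f$ and $g$, we conclude that $E(f)=\|F\|$.

\s\n
{\it Step 3: bypasses.} Now take for $\gamma_1$ a neighbor of $\kappa_1$ in $(\sigma_1,\kappa_1)$, and take $\gamma_2\in(\kappa_2,\mu_2)$ close to $\mu_2$. Make $F$ convex, with ruling curves as boundary. It has $n=\ell_1(f)+\ell_2(f)$ dividing arcs. By Step 2, its positive and negative regions satisfy $\chi(F^+)-\chi(F^-)=\chi(F)-n$. As their sum is $\chi(F)+n$, we get $\chi(F^-)=n$. There are no contractible dividing curves, so every arc cuts off a half-disk.

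Removing a bypass along $T_2$ lowers the slope to a neighbor of $\gamma_2$ in $[\sigma_2,\gamma_2)$, which meets $\sigma_2$ fewer times \cite{Ho}. The Euler number on $F$ changes by no more than $n$ does, so it remains extremal. We can therefore continue until the slope is $\sigma_2$. In the layer removed there is a convex torus whose slope is a neighbor of $\kappa_2$ below $\kappa_2$. Let $\eta$ be the part of $\xi_\gamma$ inside this torus.

\s\n
{\it Step 4: conclusion.} Since $\kappa$ is bad, Lemma~\ref{torsion} shows that $x=(u_1v_1)^ac(\eta)$ is $\kappa_2$-torsion for some $a$, where $u_1,v_1$ are associated with $\kappa_1$. By Lemma~\ref{divisible}, $x$ comes from layers along $T_2$ which start below $\mu_2-\pi$. Together with the solid torus that completes $\eta$ to $K$, each such layer forms a solid torus containing a convex torus of meridional slope. This is overtwisted, so the gluing map to $K$ kills $x$.

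It follows that $c^+$ is $\kappa_1$-torsion. Since $\mu$ is bad, $c^-$ is $\mu_1$-torsion. This contradicts Proposition~\ref{dichotomy}.
\end{proof}

\subsection{Slopes on opposite sides}

In the two remaining quadrants we construct a positive contact structure on the filling $Y$, and a negative one on the universal cover $\widetilde Y$ only. Nonamenability takes the place of the genus in the usual Milnor--Wood argument.

We use two results of Y.\ Eliashberg and W.\ Thurston \cite{ET}.

\begin{enumerate}
\item[(E1)] A smooth confoliation, other than the foliation of $S^2\times S^1$ by spheres, can be $C^0$-approximated by contact structures. The approximation can be kept unchanged on a compact set where the confoliation is already contact \cite[Chapter 2]{ET}.

\item[(E2)] A boundary component of a weak symplectic semi-filling is tight. The semi-filling may be noncompact, provided it has finite geometry at infinity \cite[Section 3.2]{ET}.
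\end{enumerate}

\begin{lemma}\label{solid}
Let a smooth foliation of $T_j$, of slope $\gamma$, be transverse to a fibration by circles. Let $\mu$ be a rational slope other than the fiber. If $\gamma<\mu$ (resp.\ $\gamma>\mu$) in the interval of such slopes, the foliation extends to a positive (resp.\ negative) confoliation of the solid torus of meridian $\mu$, transverse to the induced Seifert fibration.
\end{lemma}

\begin{proof}
Let $h$ be the lifted holonomy. After conjugation by $\frac1N\sum_{k<N}h^k$ with $N$ large, $h$ is uniformly close to a translation. It then lies strictly on one side of the translation defined by $\mu$. A monotone path of connections joining the two gives the confoliation on a collar. Foliate the rest by meridian disks.
\end{proof}

The next lemma uses the bounded flows of J.\ Block and S.\ Weinberger \cite{BW}.

\begin{lemma}\label{ponzi}
Fix a $1$-form on $\bdry F$. For every sufficiently long filling $Y$, its lift extends to a closed $1$-form $\beta$ on the preimage $\widetilde F\subset\widetilde Y$ of $F$. The form $\beta$ is a pullback near $\bdry\widetilde F$, and it is bounded with all its derivatives, independently of $Y$.
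\end{lemma}

\begin{proof}
The group $\pi_1F$ is a nonelementary subgroup of $\pi_1X$, so it contains two elements generating a Schottky group. This condition is open, and the holonomies of long fillings converge to that of $X$ \cite{Th2}. So the two elements generate a free subgroup of $\pi_1Y$.

Extend the given form to a form $\beta_0$ on $F$, with $d\beta_0$ supported in a small disk around the base point. The lifts of this disk and of the two loops form a union of $4$-valent trees. Direct the edges of each tree away from one of its ends. For each edge there is a $1$-form, supported near the edge, whose differential is $d\beta_0$ on the initial disk minus $d\beta_0$ on the terminal disk. These forms can all be obtained from two fixed forms on the universal cover of $F$. Each vertex has three outgoing edges and one incoming edge. So we obtain $\beta$ by subtracting half the sum of the edge forms from the lift of $\beta_0$.
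\end{proof}

\begin{prop}\label{opposite}
If $\mu$ is a rational pair close enough to $\sigma$, with one coordinate above $\sigma_j$ and the other below, then $Y=X(\mu)$ carries a universally tight contact structure.
\end{prop}

\begin{proof}
We may assume $\mu\notin Z$. After reversing the orientation and renumbering if necessary, $\mu$ lies above $Z$, with $\mu_1>\sigma_1$ and $\mu_2<\sigma_2$. We can then choose $S$ with boundary slopes $\lambda_j$ such that
$$\sigma_1<\lambda_1<\mu_1,\qquad\lambda_2<\mu_2<\sigma_2,$$
and with $\lambda_1$ as close to $\mu_1$ as we wish. The height $t$ of the block tends to infinity as $\mu\to\sigma$.

\s\n
{\it Step 1: the positive structure.} The complement of $S$ and the block is taut, since it is obtained from the complement of $S$ by product decompositions. By \cite[Theorems 4.2 and 5.5]{Ga}, $\ker(dz+d\phi)$ extends from the block to a smooth taut foliation $\F$ of $X$, with $S$ as a union of leaves.

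On each annulus of $T_j$ outside the block, $\F$ induces a foliation by spanning arcs. The vertical segments of the block can be continued across this annulus, transversely to $\F$ and with any prescribed return map. So they extend to a fibration of $T_j$ transverse to $\F$. We check in Step 2 that $\mu_j$ lies above $\lambda_j$ in the complement of the fiber slope. Lemma~\ref{solid} then extends $\F$ to a positive confoliation $\zeta^+$ on $Y$.

\s\n
{\it Step 2: the negative structure.} Choose a small $1$-form $\theta$ on $F$, independent of $\mu$, with $dz\wedge d\theta<0$ and $\theta\wedge d\phi=0$. To achieve the second condition, subtract an exact form which cancels the component of $\theta$ along the strips. Let $\beta$ be given by Lemma~\ref{ponzi}, with boundary values $d\phi-\theta$ over $T_1$ and $-d\phi-\theta$ over $T_2$.

Take fixed cutoff functions $\chi_1,\chi_2$ of $z/t$. The function $\chi_1$ is supported in $(\frac16,\frac56)$ and equals $1$ on $[\frac15,\frac45]$. The function $\chi_2$ is supported in $(\frac14,\frac34)$ and equals $1$ on $[\frac13,\frac23]$. On $\widetilde F\times[0,t]$, replace the lift of $\F$ by the kernel of
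$$\alpha=dz+A,\qquad A=d\phi+\chi_1\theta+\chi_2\beta .$$
We have $\alpha\wedge d\alpha=dz\wedge(d_FA-A\wedge\bdry_zA)$. Off the support of $\chi_2$, this equals $\chi_1\,dz\wedge d\theta$. On that support it equals $dz\wedge d\theta+O(1/t)$. For large $t$ we therefore have a negative confoliation, uniformly contact where $\chi_1=1$.

Its boundary foliations descend to the $T_j$ and are transverse to the fibrations. On $T_2$ the form $A$ vanishes in the middle third, so the slope has increased from $\lambda_2$ to $\sigma_2>\mu_2$.

Let $c$ be the absolute degree of $\phi$ on a component of $\bdry F\cap T_1$. A leaf of $\F$ makes $t/c+O(1)$ turns while crossing the corresponding annulus of the block. A new leaf changes height by $(1+\chi_2)c$ per turn, up to an error $O(|\theta|)+O(1/t)$. So it makes at most $9t/(10c)$ turns. The average number of turns per circuit of $T_1$ thus drops by an amount proportional to $t$. We choose $\lambda_1$ so that this number differs by less than $1$ between $\lambda_1$ and $\mu_1$. The slope on $T_1$ has then increased beyond $\mu_1$.

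On both tori the change is made through foliations transverse to the fibers, which justifies the claim in Step 1. Lemma~\ref{solid} now gives a negative confoliation $\zeta^-$ on $\widetilde Y$. It is a pullback from $Y$, except over a compact part of the block where it is contact.

\s\n
{\it Step 3: a dominating form.} Call a curve in $Y$ {\it admissible} if it is positively transverse to $\zeta^+$ and its lifts are uniformly positively transverse to $\zeta^-$. The Seifert fibers of the two solid tori are admissible. So are the transversals of $\F$ which are vertical in $F\times[t/6,5t/6]$.

Let $X^\circ$ be the closure of the complement of the block in $X$. Every component of $S\cap X^\circ$ meets $\bdry X$, and hence meets both $F\times\{t\}$ and $F\times\{0\}$. By the tautness of Gabai's foliation, each point of $X^\circ$ lies on a transversal with ends on $S$. Slide the ends along $S$ and perturb. This gives a transversal through the point which crosses $X^\circ$ from $F\times\{t\}$ to $F\times\{0\}$.

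For large $t$, any point of $F\times\{0\}$ is joined to any point of $F\times\{t/6\}$ by a transversal. It follows that every point of $Y$ lies on an admissible closed curve. Adding up Poincar\'e duals of finitely many of these curves, we obtain a closed $2$-form $\omega$ on $Y$ which is positive on $\zeta^+$, and whose lift is uniformly positive on $\zeta^-$.

\s\n
{\it Step 4: conclusion.} By (E1), approximate $\zeta^+$ by a contact structure $\xi^+$ on $Y$. Apply the relative form of (E1) to the part of $\zeta^-$ which comes from $Y$. This gives a negative contact structure $\xi^-$ on $\widetilde Y$ with bounded geometry. Both structures are dominated by $\omega$.

Let $\alpha^+$ be a contact form for $\xi^+$. For small $\varepsilon$, the lift of $\omega+\varepsilon\,d(s\alpha^+)$ to $\widetilde Y\times[0,1]$ is a symplectic form with finite geometry at infinity. It dominates $\xi^-$ at $s=0$ and the lift of $\xi^+$ at $s=1$. By (E2), this lift is tight.
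\end{proof}

\n
{\it Proof of Theorem~\ref{ut}.} The exterior of $L$ has $b_1=2$ and linked cusps, and the pair of meridians is a rational point of $Z$. Apply Proposition~\ref{opposite}. \qed

\section{Two cusps and beyond}

We keep the assumptions of the previous section. It remains to treat limits which are not rational points of $Z$.

\begin{lemma}\label{far}
A sequence of bad pairs $\mu^n$, with both slopes of length tending to infinity, cannot converge to a point outside $Z$.
\end{lemma}

\begin{proof}
Let $h_n\in H^1(X;\Z)$ be a primitive class vanishing on $\mu^n_2$. The filling $K_n$ of $T_2$ along $\mu^n_2$ is hyperbolic. It contains a norm-minimizing surface $S_n$ dual to $h_n$, with $\|S_n\|\le\|h_n\|$. If the limit is outside $Z$, there is a $c>0$ with
$$|\mu^n_1\cdot\bdry S_n|=|h_n(\mu^n_1)|\ge c\,\|h_n\|\cdot\mathrm{length}(\mu^n_1).$$
For large $n$ this exceeds $\|S_n\|$. But both classes $c^\pm$ of $K_n$ are $\mu^n_1$-torsion by Lemma~\ref{torsion}, which contradicts Proposition~\ref{dichotomy}.
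\end{proof}

For irrational points we use Theorems E and F of Massoni and Zung \cite{MZ}, in the following form. Suppose that a $C^0$-foliation of $X$ has irrational slopes on both tori. Suppose also that it is transverse to a smooth nonwandering flow which is tangent to $\bdry X$ and fibers it by circles. Then every nearby rational pair of slopes is realized by a foliation transverse to the flow and meeting $\bdry X$ in circles.

\begin{lemma}\label{irrational}
An irrational point of $Z$ has a neighborhood containing no bad pair.
\end{lemma}

\begin{proof}
The point corresponds to a class $af+bg$ as in Section~\ref{helicoid}, with $a/b$ irrational. Form the measured lamination $aF+bG$ and discard its closed leaves. Its complement is the union of a compact sutured manifold $Q$ and of $I$-bundles over noncompact surfaces. Any integral linear relation satisfied by $(a,b)$ is trivial, so the same $Q$ occurs for nearby rational weights. Thus $Q$ is obtained from the complement of a norm-minimizing surface by decomposing along product disks and essential product annuli, and it is taut.

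Foliate $Q$ by Gabai's theorem. Extend the foliation over the $I$-bundles as a flat bundle, which is possible for any boundary holonomies since the bases are noncompact. The resulting foliation has the given irrational boundary slopes. Its only possible compact leaves are inside $Q$, so it has no dead-end component and is taut.

Fiber a collar of $\bdry X$ by transverse circles, and cut off the generating vector field in the normal direction. Add divergence-free fields supported along finitely many closed transversals in the interior. This gives a transverse volume-preserving flow, and the theorem of Massoni and Zung applies. Nearby fillings therefore have taut foliations, and hence tight contact structures \cite{ET,Bo,KR}.
\end{proof}

\n
{\it Proof of Theorem~\ref{main}.} If $b_1(X)>2$, every long filling is irreducible with $b_1>0$, and we conclude by \cite{Ga,ET}. Assume $b_1(X)=2$. If the theorem fails, there are bad pairs $\mu^n$ with both lengths tending to infinity, and we may assume that they converge to a pair $\sigma$. By Lemmas~\ref{far} and~\ref{irrational}, $\sigma$ is a rational point of $Z$. For large $n$ we have $\mu^n_j\neq\sigma_j$, so a subsequence lies in one open quadrant at $\sigma$. Propositions~\ref{same} and~\ref{opposite} exclude all four. \qed

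\s
With more cusps, or with unlinked cusps, a limit filling can have $b_1\ge2$. The slopes may then approach the boundary of one surface from above and that of another from below, and neither Proposition~\ref{same} nor Proposition~\ref{opposite} applies. We therefore leave open the following question.

\s\n
{\bf Question:} Given $V>0$, do all but finitely many closed orientable hyperbolic $3$-manifolds of volume at most $V$ carry a tight contact structure?

\end{document}
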